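\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\der}{\Rightarrow^{*}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Multiplicative context-free sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the finitely valued multiplicative sequences whose level sets, written in a fixed base, are context-free languages. All of them are automatic.
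\end{abstract}
\maketitle

\section{Introduction}

A sequence with finitely many values is $k$-automatic when each of its level sets, written in base $k$, is a regular language. It is \emph{$k$-context-free} when each level set is a context-free language, that is, a language recognised by a nondeterministic pushdown automaton (see \cite{Moshe}). The second class is much larger. It contains the indicator function of the palindromes, and all sequences computed by deterministic pushdown automata \cite{ACL}, in either reading direction.

Multiplicative automatic sequences are well understood. Confirming a conjecture of Bell, Bruin and Coons \cite{BBC}, Konieczny \cite{Kon} and Klurman and Kurlberg \cite{KK} showed that, away from finitely many primes, such a sequence either vanishes or is a Dirichlet character. Konieczny, Lema\'nczyk and M\"ullner \cite{KLM} then determined all of them. Bell and Smertnig \cite{BS} recently extended this classification to the coefficients of Mahler series in characteristic zero. Their extension concerns sequences with infinitely many values, since a Mahler series with finitely many distinct coefficients is automatic \cite{ABS}. Related classification problems are treated in \cite{KKL,Kon2}.

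Much less is known once the automaton has a stack. The primes are not context-free \cite{HS,Sch}. The Liouville function is known not to be automatic \cite{Coons}, but we know of no earlier proof that it is not context-free. Our main result is that the classification of \cite{KLM} holds for all context-free sequences.

\begin{theorem}\label{main}
Let $k\ge2$ and let $a\colon\N\to\C$ be multiplicative and $k$-context-free. Then $a$ is $k$-automatic. Consequently, for some prime $p$,
\begin{equation}\label{form}
a(n)=f_1(\nu_p(n))\,f_2\big(n/p^{\nu_p(n)}\big),
\end{equation}
with $f_1,f_2$ eventually periodic, $f_1(0)=1$, and $f_2$ multiplicative and zero on $p\N$. Unless $a$ is eventually periodic, $k$ is a power of $p$.
\end{theorem}

\begin{remark}
The new assertion is that $a$ is $k$-automatic. The rest follows from \cite[Theorem 1.1]{KLM} and Cobham's theorem. Conversely, every sequence \eqref{form} is multiplicative and $p$-automatic \cite{KLM}. The grammars in Theorem \ref{main} need not be deterministic or unambiguous.
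\end{remark}

Much of the conclusion needs only one level set. We call a set $E\subset\N$ $k$-context-free, or $k$-automatic, if the base-$k$ expansions of its elements form a context-free, or regular, language.

\begin{theorem}\label{one}
Let $a\colon\N\to\C$ be multiplicative with finitely many values. Suppose that for some $c\ne0$ the set $E=\{n:a(n)=c\}$ is non-empty and $k$-context-free. Then there is $Q\in\N$ such that one of the following holds.
\begin{itemize}
\item \textup{(Dense case.)} On the integers coprime to $Q$, the sequence $a$ agrees with a Dirichlet character of modulus $Q$.
\item \textup{(Sparse case.)} We have $a(n)=0$ for all $n>1$ coprime to $Q$.
\end{itemize}
In the sparse case, and also whenever $k$ is a prime power, $E$ is $k$-automatic.
\end{theorem}

Neither case holds for the functions below, so we obtain the following.

\begin{corollary}
The non-zero level sets of the Liouville and M\"obius functions, the squarefree numbers and the sums of two squares are not context-free in any base.
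\end{corollary}

Both theorems rest on a result about arbitrary multiplicative functions. Write $\dim E=\limsup_{N\to\infty}\log|E\cap[1,N]|/\log N$.

\begin{theorem}\label{large}
Let $\varepsilon=10^{-12}(\log_2k)^{-2}$ and let $E$ be a $k$-context-free set with $\dim E>1-\varepsilon$. If a multiplicative function $a\colon\N\to\C$ is constant and non-zero on $E$, then, for some $Q$, it agrees with a Dirichlet character of modulus $Q$ on the integers coprime to $Q$.
\end{theorem}

Section \ref{s:cf} contains what we need about grammars, and Section \ref{s:comments} discusses the hypotheses and the method. Theorem \ref{large} and the dichotomy in Theorem \ref{one} are proved in Section \ref{s:aux}. Sections \ref{s:dense} and \ref{s:sparse} complete the dense and the sparse case. Section \ref{s:rem} records what remains open.

\subsection*{Notation}
Multiplicative functions satisfy $a(1)=1$. The letters $p,p'$ denote primes, $\nu_p$ is the $p$-adic valuation and $\tau$ is the divisor function. We put $\Sigma=\{0,\dots,k-1\}$ and write $[w]$ for the integer with digit string $w$. The digit in position $i$ is the coefficient of $k^i$. We write $e(x)=\exp(2\pi ix)$, $\|x\|$ for the distance to $\Z$, and $\E$ for an average. Implied constants may depend on $k$, on $a$ and on the grammars.

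\section{Context-free sequences}\label{s:cf}

Let $E$ be a $k$-context-free set, and let $L$ be the language of its expansions without leading zeros. Fix a grammar for $L$ in Chomsky normal form with no useless nonterminals. A derivation tree is then a binary tree whose nodes are labelled by nonterminals and whose leaves carry the digits. The leaves below a node fill an interval of positions, its \emph{span}. Subtrees with the same root label can be exchanged.

A \emph{pump} at a nonterminal $X$ is a pair of words $(u,v)$ with $X\der uXv$. For each $X$ there are words $s,w_0,s'$ such that
\begin{equation}\label{nest}
s\,u_1\cdots u_j\,w_0\,v_j\cdots v_1\,s'\in L
\end{equation}
for all $j\geq 0$ and all pumps $(u_i,v_i)$ at $X$. We use three classical facts, all found in \cite{Gin}. The third is due to Ginsburg and Spanier.
\begin{itemize}
\item[(F1)] For every word $w$, the set $\{j:w0^j\in L\}$ is eventually periodic.
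\item[(F2)] Every sufficiently long word of $L$ factors as $suwvs'$, where $uv$ is non-empty and $su^jwv^js'\in L$ for all $j\ge0$.
\item[(F3)] If $L$ is not contained in a set $w_1^*\cdots w_r^*$, then some nonterminal has pumps $(u_1,v_1)$, $(u_2,v_2)$ with $u_1u_2\ne u_2u_1$ or $v_1v_2\ne v_2v_1$.
\end{itemize}

\subsection{Pieces of derivation trees}
Fix $t\ge2$ and a derivation tree with $n>t$ leaves. Call a node \emph{heavy} if it has more than $t$ leaves below it. We cut the tree into \emph{pieces} of three kinds, in a standard way.
\begin{itemize}
\item A heavy node with no heavy child forms a piece together with everything below it. There are fewer than $n/t$ such nodes.
\item A node with two heavy children forms a piece by itself. Again there are fewer than $n/t$.
\item The other heavy nodes form fewer than $2n/t$ paths. Attach to each of these nodes the subtree of its light child. Cut each path into \emph{stretches} with between $t$ and $2t$ leaves, allowing the last stretch to have fewer.
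\end{itemize}
There are at most $5n/t$ pieces, each with at most $2t$ leaves.

A stretch represents a derivation $X\der uYv$. Its \emph{type} is $(X,Y,\ell_1,\ell_2)$, where $\ell_1=|u|$ and $\ell_2=|v|$. The \emph{contents} of this type are all pairs $(u',v')\in\Sigma^{\ell_1}\times\Sigma^{\ell_2}$ with $X\der u'Yv'$. A piece of the first kind represents $X\der u$, and we define its type and contents in the same way, with $\ell_2=0$ and no $Y$. The type of a piece of the second kind is its production, and it has one empty content. There are $O(t^2)$ types.

The contents of the pieces can be replaced independently by other contents of the same types. The result is a word of $L$ of the same length. Given $\sigma\in(0,1)$, call a piece \emph{rich} if its type has more than $k^{\sigma(\ell_1+\ell_2)+\sqrt t}$ contents.

\begin{lemma}\label{rich}
Let $\sigma<\sigma'$ and let $t$ be large in terms of $\sigma,\sigma'$. Every subset of $E$ of dimension at least $\sigma'$ has elements with derivation trees containing arbitrarily many rich pieces.
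\end{lemma}
\begin{proof}
A word is determined by the types and contents of its pieces, listed in depth-first order. So the number of words of length $n$ having a tree with at most $r$ rich pieces is at most
\[
O(t^2)^{5n/t}\,k^{\sigma n+5n/\sqrt t+2tr}.
\]
For every fixed $r$, these words give a set of dimension at most $\sigma+O(t^{-1/2})$.
\end{proof}

\begin{lemma}\label{pumps}
If $\dim E>\sigma>0$, then some nonterminal has a set of pumps $P\subset\Sigma^{\ell_1}\times\Sigma^{\ell_2}$ with $|P|\ge k^{\sigma(\ell_1+\ell_2)}$. Moreover, $\ell_1+\ell_2$ can be taken arbitrarily large.
\end{lemma}
\begin{proof}
Take $t$ large and a tree with very many rich pieces. The pieces themselves form a tree with at most two children at each vertex. Descend in it, always choosing the child with the most rich pieces at or below it. This count drops only when we leave a rich piece or discard a child with a positive count, and then it drops from $r$ to at least $(r-1)/2$. Hence two of the pieces at which it drops have the same top label $X$. The pump between these two occurrences of $X$ contains a whole rich piece.

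Keep this piece. Replace the derivations joining it to the two occurrences of $X$, and the derivation below it if it lies off the path, by shortest derivations of the same form. They contribute $O(1)$ letters, uniformly in $t$. Varying the content of the piece now gives $P$, since $k^{\sqrt t}$ absorbs the extra letters. Finally, a rich piece has more than $\sqrt t$ leaves.
\end{proof}

\begin{lemma}\label{residues}
There is $h\in\N$ coprime to $k$ with the following property. Suppose that $(D,k)=1$, that $E$ contains all positive integers congruent to $y_0$ modulo $Dk^x$, and that $y_1\equiv y_0\bmod h$. Then some $y\in E$ satisfies $y\equiv y_0\bmod k^x$ and $y\equiv y_1\bmod D$.
\end{lemma}
\begin{proof}
Fix $t$ as in Lemma \ref{rich} with $\sigma=1/2$ and $\sigma'=1$. Let $h$ be the largest divisor of $(k^{2t})!$ coprime to $k$. Choose an element of the class of $y_0$ having a tree with very many rich pieces. Ignore the pieces, at most $x$ in number, that meet the last $x$ digits.

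For each remaining rich piece, let $\Delta\subset\Z/D\Z$ be the set of changes in value obtained by replacing its content. Then $0\in\Delta$. As there are more than $k^{\min(\ell_1,\ell_2)}$ contents, two of them agree on the shorter side. Thus two elements of $\Delta$ differ by $dk^i$ with $0<d<k^{2t}$, and the group generated by $\Delta$ contains $h$. We can find $D$ pieces with the same $\Delta$. The sum of $D$ copies of $\Delta$ is the group it generates, so we can change the value by $y_1-y_0$ modulo $D$.
\end{proof}

\section{Comments on the main theorem}\label{s:comments}

The hypotheses are sharp in several respects.
\begin{itemize}
\item Theorem \ref{main} fails at the next level of the Chomsky hierarchy. The Liouville function is computable in linear space, so its level sets are context-sensitive.
\item The range must be finite in Theorem \ref{main}, as $a(n)=n$ shows.
\item In Theorem \ref{one} the sequence itself need not be automatic. Take $a(n)=f(\nu_2(n))$, where $f(0)=1$ and the values $f(j)\in\{2,3\}$, $j\ge1$, are arbitrary. Then $a^{-1}(1)$ is the set of odd numbers.
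\end{itemize}

The dense case in \cite{KLM} starts from an identity $a(k^in+r_1)=a(k^in+r_2)$ valid for all $n$, which comes from the finiteness of the $k$-kernel. A grammar does not supply such identities. We use instead that a large context-free set contains a large set in which the middle digits vary independently of the outer ones. A bilinear estimate transfers the constancy of $a$ from this set to almost all of a long arithmetic progression, and that forces $a$ to be a character.

The shifts that separate blocks of digits in Proposition \ref{minor} are in the spirit of Mauduit and Rivat \cite{MR}, and Lemma \ref{dilates} is related to K\'atai's orthogonality argument \cite{Kat}. The Fourier estimates for digit sets in Proposition \ref{major} are familiar from the study of missing digits, see \cite{May}. Proposition \ref{rigid} adapts the linearity test of Blum, Luby and Rubinfeld \cite{BLR}, and Lemma \ref{cut} uses the interchange argument of Ogden, Ross and Winklmann \cite{ORW}.

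\section{Auxiliary results}\label{s:aux}

In Subsections \ref{ss:prod}--\ref{ss:prog}, $a$ and $E$ are as in Theorem \ref{large}, and $c$ is the value of $a$ on $E$. Put $\eta=1/(1000\log_2k)$, so that $\varepsilon=\eta^2/10^6$.

\subsection{Product sets}\label{ss:prod}

\begin{lemma}\label{product}
There are $\mu>0$ and a power $B>1$ of $k$ such that, for arbitrarily large $N=UKV$ with $U,K,V$ powers of $k$, the set $E$ contains a set
\[
S=\{uKV+wV+v:\ (u,v)\in\cO,\ w\in W\},
\]
where $\cO\subset[0,U)\times[0,V)$ and $W\subset[0,K)$, with the following properties.
\begin{itemize}
\item[(a)] With $D=\lfloor N^\mu\rfloor$, we have $D^{20}\le U,V\le N^\eta$ and $|S|\ge ND^{-1/5}$.
\item[(b)] $S$ is a disjoint union of sumsets $y_0+G\sum_{0\le i<J}B^i\cD_i$ with $\cD_i\subset[0,B)$ and $|\cD_i|\ge B^{9/10}$. Here $G$ is a power of $k$, $G\ge N^{1/5}$, $B^J\ge N^{1/10}$ and $GB^J\le N^{4/5}$.
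\end{itemize}
\end{lemma}
\begin{proof}
Take $P$ from Lemma \ref{pumps} with $\sigma=1-\varepsilon$ and $\ell=\ell_1+\ell_2$ large. We assume $\ell_1\le\ell_2$; the other case is the mirror image. Put $B=k^{\ell_2}$. Delete from $P$ all pairs whose first component has fewer than $|P|/(2k^{\ell_1})$ partners. Afterwards $|P|\ge k^{(1-2\varepsilon)\ell}$, and each first component has at least $B^{1-3\varepsilon}$ partners.

Consider the words \eqref{nest} with $(u_i,v_i)\in P$ and $j$ large. Their common length is $\log_kN$, where $N\asymp k^{\ell j}$. Put $i_0=\lfloor\eta j/2\rfloor$ and $\kappa=\eta/400$. We split each word into three parts, which give $u$, $w$ and $v$. The last part is $v_{i_0}\cdots v_1s'$.

If $\ell_1\ge\kappa\ell$, we use all these words, with first part $su_1\cdots u_{i_0}$. Then $N^{\kappa\eta/3}\le U,V\le N^\eta$ and $|S|\ge N^{1-3\varepsilon}$. So (a) holds with $\mu=\kappa\eta/60$.

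If $\ell_1<\kappa\ell$, we use only the words in which all $u_i$ equal one fixed first component. The first part is $su_1\cdots u_jw_0v_j\cdots v_{j-i_0+1}$. Then $N^{\eta/3}\le U,V\le N^\eta$ and $|S|\ge N^{1-\kappa-4\varepsilon}$. So (a) holds with $\mu=\eta/60$.

In both cases, (b) follows by fixing everything except the $v_i$ with $j/2<i\le3j/4$.
\end{proof}

\subsection{Bilinear sums}
Keep the notation of Lemma \ref{product}, with $N$ large, and put
\[
M=D^{10},\quad M'=N^{1/3},\quad q=k^{\lceil\log_2D\rceil},\quad Q=qV,\quad H=\lfloor K/(qM^4)\rfloor .
\]
Then $M^2,q\le N^{1/1000}$, so $Q\mid G$ and $N^{99/100}\le H\le N/Q$. Let $\cR\subset\R/\Z$ consist of the fractions whose denominator is at most $D$ and coprime to $k$. If a fraction has denominator at most $D$, then $q$ times it lies in $\cR$.

For $\Psi\colon\N\cap[1,2N]\to\C$ and $1\le y\le N$, set
\[
\Psi_\rho(y)=\E_{0\le i<H}\,e(\rho i)\Psi(y+Qi).
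\]
We call $\Psi$ \emph{bilinear at scale $X$} if $\Psi(y)=\sum_{mn=y}b(m)b'(n)$, where $b,b'=O(1)$ and $b$ is supported on integers in $(X,2X]$ coprime to $k$. In the next two results, $m$ and $m'$ range over all integers in $(M,2M]$.

\begin{lemma}\label{dilates}
If the functions $g_m\colon\Z/K\Z\to\C$ have mean zero and $|g_m|\le1$, then
\[
\E_{0\le n<KV}\big|\E_m\,g_m(\lfloor mn/V\rfloor)\big|^2\ll N^{o(1)}/M .
\]
\end{lemma}
\begin{proof}
Put $\tilde g_m(x)=g_m(\lfloor Kx\rfloor)$ for $x\in\R/\Z$. The function $\tilde g_m(mx)$ is constant on all but $2MK$ of the $KV$ intervals $[n/(KV),(n+1)/(KV))$. Since $V\ge M^2$, it suffices to bound $\int_0^1|\E_m\tilde g_m(mx)|^2dx$.

The $j$-th Fourier coefficient of $\tilde g_m$ vanishes for $j=0$ and is $O(K/|j|)$ otherwise. Discarding the frequencies $|j|>K^2M$ therefore changes $\tilde g_m$ by $O(M^{-1/2})$ in $L^2$. By the divisor bound, each remaining frequency $mj\neq0$ arises from at most $N^{o(1)}$ values of $m$. Now apply Parseval's identity and the Cauchy--Schwarz inequality.
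\end{proof}

\begin{proposition}\label{minor}
If $\Psi$ is bilinear at scale $M$, then
\[
\sum_{y\in S}\Psi(y)=\sum_{\rho\in\cR}\sum_{y\in S}\Psi_\rho(y)+O(ND^{-1/4}).
\]
\end{proposition}
\begin{proof}
Let $w(y)=\lfloor y/V\rfloor\bmod K$. Let $\beta(y)$ be the indicator of the condition $(\lfloor y/(KV)\rfloor,\,y\bmod V)\in\cO$, so that $1_S(y)=\beta(y)1_W(w(y))$. On $\Z/K\Z$ define
\[
\gamma(w)=1_W(w)-\sum_{\rho\in\cR}\E_{0\le i<H}\,e(\rho i)1_W(w-qi).
\]
Then $\gamma=O(D^2)$.

Call $y$ \emph{marginal} if $w(y)$ is within $2K/M$ of $0$ in $\Z/K\Z$. The marginal $y\le2N$ lie in $O(U)$ intervals of length $O(KV/M)$, so there are $O(N/M)$ pairs $(m,n)$ with $mn\le 2N$ marginal. For non-marginal $y$ and $0\le i<H$ we have $1_S(y-Qi)=\beta(y)1_W(w(y)-qi)$. Up to an error $O(D^2N/M)$, the difference of the two sums in the statement is therefore
\[
T=\sum_{m,n}b(m)b'(n)\beta(mn)\gamma(w(mn)).
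\]

Put $R=\lfloor K/M^2\rfloor$, replace $n$ by $n+Vr$, and average over $0\le r<R$. This adds $mr$ to $w(mn)$, and leaves $\beta(mn)$ unchanged unless $mn$ is marginal. Hence
\[
T=\sum_{n\le N/M}\sum_m\E_r\,b(m)\beta(mn)\,b'(n+Vr)\,\gamma(w(mn)+mr)+O(D^2N/M).
\]
For fixed $n$, the weight is a function of $m$ times a function of $r$. Two applications of the Cauchy--Schwarz inequality give
\[
(|T|/N)^4\ll\E_{r,r'}\E_{n\le N/M}\big|\E_m\,\gamma(w(mn)+mr)\overline{\gamma(w(mn)+mr')}\big|^2+D^{-1}.
\]
Let $A(x)=\E_w\gamma(w+x)\overline{\gamma(w)}$. For fixed $r,r'$, the functions
\[
w\mapsto\gamma(w+mr)\overline{\gamma(w+mr')}-A(m(r-r'))
\]
have mean zero and are $O(D^4)$. Since $N/M\ge KV$ and $D^8/M=D^{-2}$, Lemma \ref{dilates} yields
\begin{equation}\label{T4}
(|T|/N)^4\ll\E_{r,r'}\big|\E_mA(m(r-r'))\big|^2+D^{-1}.
\end{equation}

For $\theta\in K^{-1}\Z/\Z$ put $\hat\gamma(\theta)=\E_w\gamma(w)e(-\theta w)$, so that $A(x)=\sum_\theta|\hat\gamma(\theta)|^2e(\theta x)$. By Minkowski's inequality, the square root of the average in \eqref{T4} is at most
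\begin{equation}\label{omega}
\sum_\theta|\hat\gamma(\theta)|^2\omega(\theta)^{1/2},\qquad\text{where }\omega(\theta)=\E_{m,m'}\big|\E_r\,e(\theta(m-m')r)\big|^2 .
\end{equation}
Call $\theta$ \emph{major} if it is within $M/R$ of a fraction with denominator at most $D$. We have
\[
\hat\gamma(\theta)=\widehat{1_W}(\theta)\Big(1-\sum_{\rho\in\cR}\E_{0\le i<H}\,e((\rho-q\theta)i)\Big).
\]
The set $\cR$ is $D^{-2}$-separated, so all terms of this sum but one are $O(D^2/H)$. The bracket is thus always $O(1)$. It is $O(1/M)$ for major $\theta$, because $qHM/R\le2/M$.

If $\theta$ is not major, we claim that $\omega(\theta)\ll1/D$. The pairs with $m=m'$ or $\|\theta(m-m')\|\ge M/R$ contribute $O(1/M)$. If any other pair exists, then $\theta$ is within $M/R$ of a reduced fraction with denominator $d<M$, and necessarily $d>D$. Whenever $d\nmid m-m'$, we then have $\|\theta(m-m')\|\ge1/M-M^2/R\ge M/R$. So the other pairs have proportion $O(1/d)$, and the claim follows.

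By Parseval's identity, \eqref{omega} is $O(D^{-1/2})$. Now \eqref{T4} gives $T\ll ND^{-1/4}$.
\end{proof}

Let $h$ be the largest divisor of $B!$ coprime to $k$. It does not depend on $N$.

\begin{proposition}\label{major}
If $\Psi=O(1)$ is bilinear at scale $M'$, then
\[
\sum_{\rho\in\cR,\ h\rho\ne0}\big|\E_{y\in S}\Psi_\rho(y)\big|\ll(\log N)^{-30}.
\]
\end{proposition}
\begin{proof}
Let $\rho\in\cR$ have denominator $d$. We first show that
\begin{equation}\label{pointwise}
\Psi_\rho(y)\ll d^{-1/2}\qquad(1\le y\le N).
\end{equation}
Put $\Delta=M'QH/N$. Split $(M',2M']$ into $O(QM'/\Delta)$ cells, each a residue class modulo $Q$ within an interval of length $\Delta$. Only cells coprime to $k$ matter. For such a cell, all $n$ with $mn\in\{y+Qi:0\le i<H\}$ for some $m$ in the cell lie in one progression $n_0+Qj$ of length $\Lambda\asymp H/M'$.

Apply the Cauchy--Schwarz inequality in $n$. The squared modulus of the contribution of the cell to $H\Psi_\rho(y)$ is
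\[
\ll\Lambda\sum_{m,m'}\Big|\sum_{j\in I(m,m')}e(\rho(m-m')j)\Big|\ll\Lambda(\Delta/Q)^2(\Lambda/d+d).
\]
Here $m,m'$ run over the cell, the $I(m,m')$ are intervals of length at most $\Lambda$, and we used $(d,Q)=1$ and $\Delta/Q\ge d$. As $\Lambda\ge d^2$, summing over the cells gives \eqref{pointwise}.

If $Q\mid z$ and $0\le z\le N^{4/5}$, then $\Psi_\rho(y+z)=e(-\rho z/Q)\Psi_\rho(y)+O(N^{-1/6})$. Hence the average of $\Psi_\rho$ over one of the sets in Lemma \ref{product}(b) is $O(d^{-1/2}\Phi(\rho G/Q)+N^{-1/6})$, where
\[
\Phi(\rho)=\prod_{0\le i<J}\big|\E_{x\in\cD_i}e(\rho B^ix)\big| .
\]
Multiplication by $k$ permutes the elements of $\cR$ with a given denominator. So it suffices to bound $\sum_{h\rho\ne0}d^{-1/2}\Phi(\rho)$. Put $D_1=\exp((\log N)^{1/3})$.

Consider first $D_0<d\le2D_0$, where $D_1\le D_0\le D$. Let $J_0$ be minimal with $B^{J_0}\ge4D_0^2$; then $2J_0\le J$. By the large sieve inequality, every non-empty $Z\subset[0,B^{J_0})$ satisfies
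\[
\sum_{\rho:\ D_0<d\le 2D_0}|\E_{x\in Z}e(\rho x)|^2\ll B^{J_0}/|Z| .
\]
Apply this to the first $J_0$ factors of $\Phi$ and to the next $J_0$, and use the Cauchy--Schwarz inequality. We get $\sum\Phi(\rho)\ll B^{J_0/10}\ll D_0^{1/5}$ in this range. The denominators $d>D_1$ therefore contribute $O(D_1^{-3/10})$.

Now let $d\le D_1$ and $d\nmid h$. Then $\|B!\,\rho B^i\|\ge1/d$ for every $i$. So every run of $\lceil\log_Bd\rceil+1$ consecutive indices contains one with $\|B!\,\rho B^i\|\ge1/(2B)$. The difference of two distinct elements of $\cD_i$ divides $B!$, so the corresponding factor of $\Phi$ is bounded away from $1$ in terms of $B$. Since $J\gg\log N$, we get $\Phi(\rho)\le\exp(-(\log N)^{1/2})$. There are at most $D_1^2$ such $\rho$.
\end{proof}

\subsection{Passing to progressions}\label{ss:prog}
Call a finite arithmetic progression $\cA\subset\N$ \emph{good} if $\cA\subset[1,|\cA|^{21/20}]$ and $a$ takes one non-zero value on all but at most $|\cA|(\log|\cA|)^{-20}$ of its terms.

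\begin{proposition}\label{good}
There are arbitrarily long good progressions whose difference divides a power of $hk$.
\end{proposition}
\begin{proof}
Consider the factorisations $y=pp'n$ with primes $p\in(M,2M]$ and $p'\in(M',2M']$. Let $\Psi(y)$ count those with $a(p)a(p')a(n)\ne c$. For $|g|\le1$, let $\Psi^g(y)$ be the sum of $g(p)g(p')g(n)$ over all of them. An integer up to $2N$ has $O(1)$ prime factors above $M$. So $\Psi^g$ is bounded and is bilinear at both scales $M$ and $M'$, uniformly in $g$.

Let $\phi$ run over the characters of the discrete group generated by the non-zero values of $a$, with Haar probability measure, and put $\phi(0)=0$. By orthogonality,
\[
\Psi=\Psi^1-\int\overline{\phi(c)}\,\Psi^{\phi\circ a}\,d\phi .
\]
The conclusions of Propositions \ref{minor} and \ref{major} therefore hold for $\Psi$. Since $|S|\ge ND^{-1/5}$ and $\sum_{h\rho=0}e(\rho i)=h1_{h\mid i}$, we obtain
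\[
\E_{y\in S}\E_{0\le i<H}\,h1_{h\mid i}\Psi(y+Qi)=\E_{y\in S}\Psi(y)+O((\log N)^{-30}).
\]
If $y\in S$ and $\Psi(y)\ne0$, then by multiplicativity $y$ is divisible by the square of a prime above $M$. There are $O(N/M)$ such $y$, so the right side is $O((\log N)^{-30})$.

Fix $y\in S$ for which the average over $i$ obeys this bound. For each pair $(p,p')$, the integers $n$ with $pp'n\in\{y+Qi:0\le i<H,\ h\mid i\}$ form a progression $\cA\subset[1,2N/(MM')]$ with difference $hQ$ and length $|\cA|\asymp H/(MM')$. In particular $|\cA|\ge N^{3/5}$ and $\max\cA\ll|\cA|N^{1/100}$. There are $\gg MM'(\log N)^{-2}$ pairs. For one of them, $a(p)a(p')a(n)=c$ holds for all but $O(|\cA|(\log N)^{-28})$ terms $n\in\cA$. This progression is good.
\end{proof}

\subsection{Dirichlet characters}
Theorem \ref{large} follows from Proposition \ref{good} and the next result, in which the letters $h,H,Q$ are used afresh.

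\begin{proposition}\label{rigid}
Let $a$ be multiplicative and let $h\in\N$. Suppose there are arbitrarily long good progressions whose difference divides a power of $h$. Then $a$ agrees with a Dirichlet character on the integers coprime to its modulus.
\end{proposition}
\begin{proof}
We may assume that $h$ is squarefree and divisible by all primes below $10^6$. Take a good progression, with difference $Q_1$. By the Chinese remainder theorem, it has a subprogression with difference $Q_1h$ on which $\nu_p\le\nu_p(Q_1)$ for all $p\mid h$. These valuations are constant on the subprogression, and we divide out the corresponding prime powers. This gives a progression
\[
\cA=\{y\in I:y\equiv y_0\bmod Q\},\qquad I=[y_0,y_0+QH)\subset[1,H^{11/10}],
\]
where $Q$ has the same prime factors as $h$ and $(y_0,Q)=1$. On $\cA$ the function $a$ equals some $c'\ne0$, with $O(H(\log H)^{-20})$ exceptions. We let $H\to\infty$.

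\emph{Step 1: a random factorisation.}
Let $\Gamma=\R_{>0}\times(\Z/Q\Z)^*$, and embed the positive integers coprime to $h$ diagonally. For $\xi=(x,u)\in\Gamma$, let $m(\xi)$ be the least integer $m\ge x$ in the class $u$, and put
\[
F(\xi)=a(m(\xi)),\qquad\cA(\xi)=\{n\in\N:xn\in I,\ un\equiv y_0\bmod Q\}.
\]
Let $\Phi(\xi)$ be the value that $a$ takes on more than half of $\cA(\xi)$, or $0$ if there is none.

Put $Y=H^{1/9}$. Let $\xi_1,\xi_2$ be independent, with normalised Haar measure on $[Y,Y^2]\times(\Z/Q\Z)^*$, and let $m_i=m(\xi_i)$. Fix $z$, equal to $1$ or to a prime power coprime to $h$. We claim that, for large $H$,
\begin{equation}\label{test}
\P\big(a(z)F(\xi_1)F(\xi_2)\Phi(z\xi_1\xi_2)=c'\big)\ge1-10^{-3}.
\end{equation}

Choose $n$ uniformly from $\cA(zm_1m_2)$. This is a progression with $H/(zm_1m_2)+O(1)\gg H^{5/9}$ terms. The product $y=zm_1m_2n$ lies in $\cA$. Each $m_i$ is coprime to $h$ and at most $2Y^2$, and
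\begin{equation}\label{law}
\P(m_i=m)\le\frac{2h}{\varphi(h)\,m\log Y}.
\end{equation}
Hence $\P(y=y')\ll\tau^*(y')^2/H$, where $\tau^*$ counts the divisors up to $2Y^2$. As $16Y^8\le H$,
\[
\E_{y'\in\cA}\,\tau^*(y')^4\ll\sum_{l\le H}\tau(l)^4/l\ll(\log H)^{16}.
\]
By the Cauchy--Schwarz inequality, $\P(a(y)\ne c')=o(1)$.

For $p\nmid h$, the bound \eqref{law} gives $\P(p\mid m_i)\le5/p$. If also $p\le2Y^2$, then $p\mid n$ has probability at most $2/p$, given $m_1$ and $m_2$. So $z,m_1,m_2,n$ fail to be pairwise coprime with probability at most
\[
\sum_{p>10^6}45p^{-2}+12\cdot10^{-6}<6\cdot10^{-5}.
\]
Thus $a(z)a(m_1)a(m_2)a(n)=c'$ with probability at least $1-10^{-4}$. By Markov's inequality, with probability at least $1-10^{-3}$ in $(\xi_1,\xi_2)$, this equation holds for at least nine tenths of the $n\in\cA(zm_1m_2)$. The sets $\cA(zm_1m_2)$ and $\cA(z\xi_1\xi_2)$ differ in a proportion $O(H^{1/10}/Y)=o(1)$ of their elements. This proves \eqref{test}.

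\emph{Step 2: a character.}
Let $\Gamma_0=\{(x,u):|\log x|\le\sqrt{\log H}\}$. For $g\in\Gamma_0$, the laws of $g\xi_i$ and $\xi_i$ differ by $o(1)$ in total variation. By \eqref{test} with $z=1$, we have with probability at least $0.99$ that
\[
F(g\xi_1)F(\xi_2)\Phi(g\xi_1\xi_2)=c'=F(\xi_1)F(g\xi_2)\Phi(g\xi_1\xi_2).
\]
Fixing a suitable $\xi_2$, we find a number $\psi(g)$, necessarily unique, such that
\[
\P\big(F(g\xi_1)=\psi(g)F(\xi_1)\ne0\big)\ge0.99 .
\]
Intersecting three events of this kind shows that $\psi(gg')=\psi(g)\psi(g')$ whenever $g,g',gg'\in\Gamma_0$. Since $F$ is a step function of $x$, we have $\psi(x,1)=1$ for $x$ close enough to $1$, and hence for all $(x,1)\in\Gamma_0$. So $\psi(x,u)=\chi_H(u)$ for a Dirichlet character $\chi_H$ of modulus $Q$.

Now compare \eqref{test} for $z$ at $(\xi_1,\xi_2)$ with \eqref{test} for $1$ at $(z\xi_1,\xi_2)$. We get $F(z\xi_1)=a(z)F(\xi_1)$ with probability at least $0.99$, so $a(z)=\chi_H(z)$. It follows that $a(n)=\chi_H(n)$ for each fixed $n$ coprime to $h$ and all large $H$.

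\emph{Step 3: independence of $H$.}
Let $r=h\varphi(h)$, and let $\cG=(\Z/Q'\Z)^*$, where $Q'$ is any modulus with the same prime factors as $h$. By Hensel's lemma, the integers up to $hr^2$ that are coprime to $h$ represent all classes of $\cG/\cG^r$. Every prime factor of $|\cG|$ divides $r$, so these integers generate $\cG$. For large $H$ all the $\chi_H$ agree with $a$ on these integers. They therefore coincide, and equal $a$ on all integers coprime to $h$.
\end{proof}

\subsection{The dichotomy}

\begin{proposition}\label{dichotomy}
Under the hypotheses of Theorem \ref{one}, either the dense case or the sparse case holds.
\end{proposition}
\begin{proof}
Let $\cG$ be the set of $z\ne0$ such that, for every $m$, we have $a(n)=z$ for some $n$ coprime to $m$. It is finite, contains $1$ and is closed under multiplication, so it is a group. As $a$ has finitely many values, there is $Q_0$ with $a(n)\in\cG\cup\{0\}$ whenever $(n,Q_0)=1$.

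Fix $n_0\in E$ and suppose that the sparse case fails. Then infinitely many primes have a power $p^j>1$ with $a(p^j)\in\cG$. Multiplying such powers by suitable integers, we get pairwise coprime $x_1,x_2,\ldots>1$, all coprime to $kn_0$, with $a(x_i)=1$. So $n_0\prod_{i\in I}x_i\in E$ for every finite $I$.

\emph{Step 1: the language $L$ of $E$ lies in no set $w_1^*\cdots w_r^*$.}
Let $\Lambda\subset\R/\Z$ be the closure of $\{\log_ky:y\in E\}$. The points $\log_kx_i$ are distinct modulo $1$, and we may assume that they converge to some $\zeta$. By induction on $j$, the $j$-th derived set of $\Lambda$ contains $j\zeta+\log_k(n_0\prod_{i\in I}x_i)$ for every finite $I$. So no derived set of $\Lambda$ is empty.

Suppose that $L\subset w_1^*\cdots w_r^*$ with all $w_i$ non-empty, and put $w_{r+1}=0$. Let $\Omega_l$ be the set of infinite words $w_1^{n_1}\cdots w_{i-1}^{n_{i-1}}w_i^\infty$ with $i\le l$. By looking at the first unbounded exponent, we see that the accumulation points of $\Omega_l$ lie in $\Omega_{l-1}$, where $\Omega_0=\emptyset$. The closure $\Omega$ of $\{w0^\infty:w\in L\}$ lies in $\Omega_{r+1}$, so its $(r+1)$-th derived set is empty. Now $\Lambda$ is the image of the compact set $\Omega$ under the continuous map $\omega\mapsto\log_k(0.\omega)$. Each derived set of $\Lambda$ thus lies in the image of the corresponding derived set of $\Omega$, a contradiction.

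\emph{Step 2: $a(p^l)\ne0$ for all large $p$ and all $l\ge1$.}
Compose the two pumps from (F3) in both orders. This gives distinct pumps $(u,v)$, $(u',v')$ at one nonterminal, with $|u|=|u'|$ and $|v|=|v'|$. Put $h_1=[u']-[u]$ and $h_2=[v']-[v]$. Take the word \eqref{nest} with $j$ copies of $(u,v)$. Replacing the $i$-th copy by $(u',v')$ changes its value by
\[
\delta_i=h_1k^{t_1-i|u|}+h_2k^{t_2+i|v|},
\]
where $t_1,t_2$ do not depend on $i$.

If $p\nmid k(k^{|uv|}-1)\gcd(h_1,h_2)$, then $p$ cannot divide both $\delta_i$ and $\delta_{i+1}$. For large $j$, at least $p^{l+1}$ of the $\delta_i$ are therefore units modulo $p^{l+1}$. Their subset sums cover all residues, because adding $\{0,\delta\}$ with $\delta$ a unit enlarges any non-empty proper subset. So some $y\in E$ has $\nu_p(y)=l$, and $a(p^l)\ne0$.

\emph{Step 3: $E$ has positive lower density.}
For each $z\in\cG$ choose $m_z$ coprime to $n_0$ with $a(m_z)=z^{-1}$. By Step 2, every $n$ with no prime factor below a suitable bound has $a(n)\in\cG$ and $n_0m_{a(n)}n\in E$. This proves the claim. In particular $\dim E=1$, and Theorem \ref{large} gives the dense case.
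\end{proof}

\section{Proof of the main theorem in the dense case}\label{s:dense}

Suppose that $a$ agrees with a character $\chi$ of modulus $Q$ on the integers coprime to $Q$. We may assume that $k\mid Q$. Write $\alpha(p)=\nu_p(Q)$ and $\chi=\prod_{p\mid Q}\chi_p$, where $\chi_p$ has modulus $p^{\alpha(p)}$. Define the \emph{profile} of $n$ at $p\mid Q$ by
\[
\pi_p(n)=\big(\nu_p(n),\ n/p^{\nu_p(n)}\bmod p^{\alpha(p)}\big).
\]
As in \cite[Proposition 5.1]{KLM}, multiplicativity gives
\begin{equation}\label{local}
a(n)=\prod_{p\mid Q}F_p(\pi_p(n)),\qquad F_p(\nu,u)=a(p^\nu)\chi_p(u)\prod_{p'\mid Q,\ p'\ne p}\chi_{p'}(p)^{-\nu}.
\end{equation}
Note that $F_p(0,1)=1$.

\begin{lemma}\label{depends}
Let $E$ be a $k$-context-free level set of $a$. There is $h$ coprime to $k$ such that membership of $n$ in $E$ depends only on $n\bmod h$ and on the profiles $\pi_p(n)$ with $p\mid k$.
\end{lemma}
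\begin{proof}
Take $h$ from Lemma \ref{residues}. Let $y_0\in E$, and let $y_1\equiv y_0\bmod h$ have the same profiles as $y_0$ at all $p\mid k$. Choose a modulus $Dk^x$ with $(D,k)=1$ that is divisible by $Qy_0y_1$. By \eqref{local}, $E$ contains the class of $y_0$ modulo $Dk^x$. So some $y\in E$ satisfies $y\equiv y_0\bmod k^x$ and $y\equiv y_1\bmod D$. This $y$ has the same profiles as $y_1$ at all $p\mid Q$, and hence $y_1\in E$.
\end{proof}

\subsection{Prime power base}

\begin{proposition}\label{prime}
If $k=p^g$, then every $k$-context-free level set $E$ of $a$ is $k$-automatic.
\end{proposition}
\begin{proof}
Write $n=p^\nu n'$ with $p\nmid n'$. By Lemma \ref{depends}, membership in $E$ depends only on $\nu$ and on $n'\bmod hp^{\alpha(p)}$. Fix a representative $n'$ of each class. Applying (F1) to the expansions of $n',pn',\dots,p^{g-1}n'$ shows that $\{\nu:p^\nu n'\in E\}$ is eventually periodic. A finite automaton can therefore recognise $E$ in base $p$, and so also in base $k$.
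\end{proof}

\subsection{Bases with several prime factors}
Assume now that $k$ is not a prime power and that all level sets of $a$ are $k$-context-free. Fix $p\mid k$.

\begin{lemma}\label{cut}
There are $C,\kappa>0$ with the following property. For every profile $(j,u)$ at $p$ and every interval of integers $I\subset[C,j]$ with $|I|\ge C$, there is an interval $I'\subset I$ with $|I'|\ge\kappa|I|$ such that $F_p(\nu,1)=F_p(j,u)$ for all but $O(\log j)$ values $\nu\in I'$.
\end{lemma}
\begin{proof}
Write $k=p^gk_1$ with $p\nmid k_1$, so that $k_1\ge2$. Put $\alpha=\alpha(p)$ and $Q'=Q/p^\alpha$. Choose an interval $I_0=[x_0,x_0+6T)$ of digit positions with $[gx_0,g(x_0+6T)]\subset I$ and $T\gg|I|$. Taking $C$ large ensures that $x_0\ge\alpha(p')$ for all $p'\mid Q$.

Let $\cF$ be the set of integers $y$ with $3j$ digits such that $\pi_p(y)=(j,u)$ and $y\equiv1\bmod Q'$. It is an arithmetic progression with difference $p^{j+\alpha}Q'$, contained in the level set $a^{-1}(F_p(j,u))$.

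In a derivation tree of $y\in\cF$, descend to the child whose span contains more of $I_0$. We reach a node whose span contains between $2T$ and $4T$ positions of $I_0$. One boundary $x$ of this span satisfies $[x-T,x+T)\subset I_0$, with one of the intervals $[x-T,x)$ and $[x,x+T)$ inside the span and the other outside.

Record the label of the node, its span, the position $x$, and the residue modulo $Q'$ of the contribution of the span to $y$. There are $O(j^2)$ possible records, so one of them is shared by a set $\cF'\subset\cF$ of relative density $\gg j^{-2}$. Taking the digits inside the span from one element of $\cF'$, and the other digits from another, gives an integer $y$ with
\begin{equation}\label{hybrid}
y\equiv1\bmod Q',\qquad F_p(\pi_p(y))=a(y)=F_p(j,u).
\end{equation}

Restrict to a class modulo $k^{x-T}$ in which $\cF'$ still has relative density $\gg j^{-2}$. On this part of $\cF$, the residue of $y$ modulo $k^x$ runs cyclically, at least once, through the values
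\[
r+p^{gx}k_1^{x-T}z\qquad(0\le z<k_1^T),
\]
where $r$ is fixed. So the set $Z$ of values $z$ that arise from $\cF'$ has size $\gg j^{-2}k_1^T$. Let $z_1,z_2\in Z$ arise from $y_1,y_2$. Combine $y_1$ and $y_2$ as above, so that $y_1$ supplies the positions $[x-T,x)$ and $y_2$ supplies $[x,x+T)$. Since $p^{g(x+T)}\mid y_2$, the result satisfies
\begin{equation}\label{valuation}
y\equiv p^{gx}k_1^{x-T}(z_1-z_2)\bmod p^{g(x+T)}.
\end{equation}

Put $T'=\lfloor T/\log_2p\rfloor$. As $p^{T'}\le k_1^T$, the image $Z'$ of $k_1^{x-T}Z$ in $\Z/p^{T'}\Z$ has density $\gg j^{-2}$. Call $\nu\in[0,T'-\alpha]$ \emph{bad} if no difference of two elements of $Z'$ is congruent to $p^\nu$ modulo $p^{\nu+\alpha}$. If $\nu$ is bad, then within each class modulo $p^\nu$ the set $Z'$ misses a class modulo $p^{\nu+\alpha}$.

Among $b$ bad values we can choose at least $b/\alpha$ that are $\alpha$-separated. The density of $Z'$ is then at most $(1-p^{-\alpha})^{b/\alpha}$, so $b\ll\log j$. If $\nu$ is not bad, then \eqref{valuation} gives $y$ with $\pi_p(y)=(gx+\nu,1)$. By \eqref{hybrid}, we may take $I'=[gx,gx+T'-\alpha]$.
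\end{proof}

\begin{proposition}\label{composite}
Under the assumptions of this subsection, $a$ is periodic.
\end{proposition}
\begin{proof}
Let $j$ be large, and take two profiles at $p$ with valuations in $\{j,j+1\}$. Apply Lemma \ref{cut} to the first with $I=[C,j]$, and then to the second with the interval just obtained. The final interval has length $\gg j$ and contains $O(\log j)$ exceptions, so $F_p$ takes the same value at both profiles. Hence $F_p(j,u)$ is constant for large $j$. It follows that, for some $x$ and all $p\mid k$, the value $F_p(\pi_p(n))$ depends only on $n\bmod k^x$.

Let $h$ be the product of the moduli from Lemma \ref{depends} over all level sets, and let $n\equiv n'\bmod hk^x$. Choose $n''$ congruent to $n$ modulo a high power of $k$, and to $n'$ modulo $h$ and modulo high powers of the primes that divide $Q$ but not $k$. Then $a(n'')=a(n)$ by Lemma \ref{depends}, and $a(n'')=a(n')$ by \eqref{local}.
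\end{proof}

\section{Proof of the main theorem in the sparse case}\label{s:sparse}

We use the following theorem of P\'olya \cite{Pol}. Let $y_j=\sum_{i=1}^rc_ib_i^j$ be positive integers, where $r\ge2$, the $c_i$ are non-zero rationals and the $b_i$ are distinct positive integers. Then infinitely many primes divide some $y_j$.

\begin{proposition}\label{sparse}
In the sparse case of Theorem \ref{one}, the set $E$ is $k$-automatic.
\end{proposition}
\begin{proof}
All prime factors of elements of $E$ divide $Q$. Let $y\in E$ be large and apply (F2). The integers $y_j=[su^jwv^js']\in E$ have the form $c_1k^{|uv|j}+c_2k^{|v|j}+c_3$ with rational $c_i$, and they grow like $k^{|uv|j}$. By P\'olya's theorem, $y_j=y_0k^{|uv|j}$. So $y=y_1$ is a power of $k$ times a smaller element of $E$.

By induction, $E$ lies in finitely many sets $\{xk^j:j\ge0\}$. Its intersection with each of them is $k$-automatic by (F1).
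\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{one}]
Theorem \ref{one} follows from Propositions \ref{dichotomy}, \ref{prime} and \ref{sparse}.

For Theorem \ref{main}, apply Theorem \ref{one} to each non-zero value of $a$. In the sparse case, or when $k$ is a prime power, all the corresponding level sets are $k$-automatic. So is the zero set, which is the complement of their union. In the remaining case, $a$ is periodic by Proposition \ref{composite}.
\end{proof}

\section{Remarks}\label{s:rem}

\subsection{A single level set}
When $k$ is not a prime power, we have not proved that the set $E$ in the dense case of Theorem \ref{one} is automatic. The reason is that Proposition \ref{composite} compares two level sets. A typical undecided set, in base $6$, is $\{n:3\nmid n,\ \nu_2(n)\notin A\}$ with $A$ infinite and very sparse.

\subsection{The dimension threshold}
We have not optimised $\varepsilon$, since the classification uses Theorem \ref{large} only for sets of positive density. Some lower bound on the size of $E$ is needed, as the set of powers of $k$ shows. We do not know whether $\dim E>0$ suffices.

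\end{document}
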